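\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nb}[thm]{Remark}

\title{Channels of energy for the linear wave equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenig, Lawrie, Liu and Schlag bounded from below the energy that a radial free wave in odd dimension radiates into $|x|>R+|t|$. In even dimensions their inequality is false. There we determine this energy for arbitrary data, up to an optimal factor of $2$. We also find the best constants in their inequality for non-integer dimensions and for inverse-square potentials. Finally we prove a two-sided estimate for short-range potentials. It gives the optimal logarithmic loss for the energy-critical equation linearized at the ground state.
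\end{abstract}

\maketitle

\section{Introduction}

Let $u(t)=S(t)v$ be the solution of
\begin{equation}\label{lw}
\Box u=u_{tt}-\Delta u=0,\qquad (u,u_t)(0)=v=(f,g)\in\HH=(\dot H^1\times L^2)(\R^d),
\end{equation}
where $d\ge2$. No symmetry is assumed, and for $d=2$ the function $f$ is taken modulo constants. For $R\ge0$ put
\[
E_R^\pm(v)=\lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{t,x}u|^2\,dx,\qquad E_R=E_R^++E_R^-.
\]
The method of channels of energy of Duyckaerts, Kenig and Merle \cite{DKM11,DKM12} rests on lower bounds for $E_R$. Such bounds can only hold modulo the following space. For a spherical harmonic $Y$ of degree $\ell$ let $\nu=\nu_\ell=\ell+\frac d2-1$. For $R>0$, let $P(R)$ be the closed span of all $v\in\HH$ which agree on $|x|>R$ with $0$ or with one of
\begin{equation}\label{P}
\big(|x|^{1-\frac d2-\nu+2k}\,Y,\,0\big),\ \ 0\le 2k<\nu;\qquad
\big(0,\,|x|^{1-\frac d2-\nu+2k}\,Y\big),\ \ 0\le 2k<\nu-1 ,
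\end{equation}
with $k$ an integer. Set $P(0)=\{0\}$, and let $\pi_R^\perp$ be the orthogonal projection of $\HH$ onto $P(R)^\perp$. Then $\|\pi_R^\perp v\|$ is also the distance from $v$ to $P(R)$ in $(\dot H^1\times L^2)(|x|>R)$; see Section~\ref{sep}.

The main theorem of Kenig, Lawrie, Liu and Schlag \cite{KLLS}, which extends the cases $d=3$ \cite{DKM11} and $d=5$ \cite{KLS}, is that
\begin{equation}\label{odd}
\max_\pm E_R^\pm(v)\ge\tfrac12\|\pi_R^\perp v\|^2\qquad\text{for $d$ odd and $v$ radial.}
\end{equation}
C\^ote and Laurent \cite{CL} and Li, Shen and Wei \cite{LSW} removed the radial assumption: $E_R(v)=\|\pi_R^\perp v\|^2$ for all $v$ when $d$ is odd.

For even $d$, C\^ote, Kenig and Schlag \cite{CKS} showed that \eqref{odd} fails at $R=0$ with any constant. It survives for half of the radial data, namely $(f,0)$ if $d\equiv0$ and $(0,g)$ if $d\equiv 2\pmod 4$. See \cite{CKS} for $R=0$, and \cite{DKMM,LSW} for $R>0$. The data with $E_R=0$ are known \cite{LSW,LSWW}. For the other half of the radial data there are lower bounds in logarithmically weakened norms \cite{CDKM,CH}.

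Our first result gives the size of $E_R(v)$ for all data. Define
\[
U_\sigma(f,g)=\big(\sigma^{\frac d2-1}f(\sigma x),\,\sigma^{\frac d2}g(\sigma x)\big),\qquad
\Sigma(f,g)=(-1)^{\frac d2}\big(f(-x),\,-g(-x)\big).
\]

\begin{thm}\label{even}
Let $d\ge2$ be even and $R\ge0$. For $v\in\HH$ set
\[
Q_R(v)=\frac1\pi\int_1^\infty\big\|\pi_R^\perp(v+\Sigma U_\sigma v)\big\|^2\,\frac{d\sigma}{\sqrt\sigma\,(1+\sigma)} .
\]
Then
\begin{equation}\label{main}
Q_R(v)\le E_R(v)\le 2\,Q_R(v).
\end{equation}
In particular $\max_\pm E_R^\pm\ge\frac12Q_R$. One has $E_0=Q_0$. For every $R>0$ both constants in \eqref{main} are optimal, even among radial data.
\end{thm}

\begin{nb}
The terms of $v=\frac12(1+\Sigma)v+\frac12(1-\Sigma)v$ are orthogonal for $E_R$ and for $Q_R$. If $\Sigma v=v$, the proof also gives $\|\pi_R^\perp v\|^2\le E_R(v)\le2\|\pi_R^\perp v\|^2$; this contains the known half-data estimates. If $\Sigma v=-v$, then \eqref{main} says that the exterior energy measures exactly how far $v$ is from being dilation invariant modulo $P(R)$. The identity $E_0=Q_0$ is a physical-space form of the Fourier formulas in \cite{CKS,CL}; the main content of the theorem is the case $R>0$.
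\end{nb}

Next we ask when \eqref{odd} itself holds, and with which constant. Consider
\begin{equation}\label{isq}
\Box u+a|x|^{-2}u=0,\qquad a>-\tfrac{(d-2)^2}{4}\ \text{ or }\ a=0,
\end{equation}
with the Friedrichs realization, and norm $\HH$ by the conserved energy. Define $P(R)$ by \eqref{P}, now with $\nu_\ell=\big((\ell+\frac d2-1)^2+a\big)^{1/2}$. For radial data $d$ may be any real number $\ge2$, the measure being $r^{d-1}dr$.

\begin{thm}\label{real}
Let $\kappa=\sup_{\ell\ge0}|\cos\pi\nu_\ell|$ for general data, and $\kappa=|\cos\pi\nu_0|$ for radial data. For every $R\ge0$ the solutions of \eqref{isq} satisfy
\[
(1-\kappa)\|\pi_R^\perp v\|^2\le E_R(v)\le(1+\kappa)\|\pi_R^\perp v\|^2 .
\]
Both constants are optimal, and $E_R(v)=0$ if and only if $v\in P(R)$.
\end{thm}

\begin{nb}
For $a=0$ and radial data, \eqref{odd} therefore holds in every real dimension $d\ge 2$ with best constant $\frac12(1-|\cos\frac{\pi d}2|)$. Li, Miao and Zhao \cite{LMZ} proved the radial estimate for \eqref{isq} when $2\nu_0$ is an odd integer, which is the case $\kappa=0$. This is the source of the arithmetic restriction on $a$ in their soliton resolution theorem. By Theorem~\ref{real}, the radial estimate holds with a positive constant exactly when $\nu_0\notin\mathbb Z$. Since $\nu_\ell-(\ell+\frac d2-1)\to0$, the non-radial one holds exactly when $d$ is odd and no $\nu_\ell$ is an integer.
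\end{nb}

Nonlinear applications need estimates for linearized equations. Let $d\ge3$, and let $E_R^V$ be the exterior energy for
\begin{equation}\label{V}
\Box u+Vu=0,\qquad V=V(x)\text{ real},\quad |V(x)|\le C\la x\ra^{-2-\delta},\quad\delta>0 .
\end{equation}
For $j\in\mathbb Z$ write
\[
\|v\|_{(j)}^2=\int_{e^j<|x|<e^{j+1}}\big(|\nabla f|^2+|x|^{-2}|f|^2+|g|^2\big)\,dx .
\]
For odd $d$ let $X=\HH$. For even $d$ let $X$ be the completion of $\HH$ in the norm $\|v\|_X^2=Q_0(v)+\|v\|_{(0)}^2$. We show in Lemma~\ref{X} that $X$ is a space of functions on $\R^d\setminus\{0\}$. Let $N_R$ be the set of limits in $X$ of sequences $v_n\in\HH$ with $E_R^V(v_n)\to0$. A \emph{zero mode} is a bounded solution $Z\ne0$ of $-\Delta Z+VZ=0$ which tends to $0$ at infinity.

\begin{thm}\label{pot}
For every $R\ge0$, $N_R$ is a closed subspace of $X$, and there is $C=C(d,V,R)$ such that
\begin{equation}\label{potest}
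C^{-1}\dist_X(v,N_R)^2\le E_R^V(v)\le C\dist_X(v,N_R)^2\qquad\text{for all }v\in\HH .
\end{equation}
Suppose that $V$ is radial and continuous. Then for $R>0$ the space $N_R$ is given by Lemma~\ref{NR} below, and $N_0$ is the closed span of
\begin{enumerate}
\item the data $(Z,0)$ and $(0,Z)$, where $Z=Z(r)Y$ is a zero mode, with $(0,Z)$ omitted if $d=3$ and $\ell=0$;
\item if $d$ is even, one element of infinite energy for each $Y$ that carries no zero mode.
\end{enumerate}
\end{thm}

Let $W=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$ and $\Lambda W=x\cdot\nabla W+\frac{d-2}2W$.

\begin{cor}\label{W}
Let $d\ge4$ be even and $V=-\frac{d+2}{d-2}W^{\frac4{d-2}}$. For radial $v\in\HH$,
\[
E_0^V(v)\simeq\min_{\alpha,\beta}\|v-(\alpha\Lambda W,\beta\Lambda W)\|_X^2 .
\]
In particular, for some $\alpha,\beta$ and all $j\in\mathbb Z$,
\begin{equation}\label{sqrtlog}
\|v-(\alpha\Lambda W,\beta\Lambda W)\|_{(j)}\le C\la j\ra^{1/2}E_0^V(v)^{1/2}.
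\end{equation}
The exponent $\frac12$ of $\la j\ra$ cannot be lowered.
\end{cor}

\begin{nb}
Estimates at $W$ in odd dimensions are due to Duyckaerts, Kenig and Merle \cite{DKM20}. In even dimensions, Collot, Duyckaerts, Kenig and Merle \cite{CDKM} ($d=6,8$) and Contreras Hip \cite{CH} ($d\ge8$) proved radial lower bounds with the loss $\la j\ra$ in place of $\la j\ra^{1/2}$. It is shown in \cite{CDKM} that some loss is necessary. Those two papers also treat multisolitons, which we do not. We do not identify $N_R$ for non-radial $V$, and we do not claim that $C$ in \eqref{potest} is uniform in $R$.
\end{nb}

We start from the Bessel representation, as do \cite{CKS,KLLS}. In the variable $\log r$, the map from data to radiation is then a Fourier multiplier which is analytic in a half-plane. Its inner factor is a finite Blaschke product, which produces $\pi_R^\perp$. Its outer factor contains all the dependence on the parity of $d$. The tools, Mellin transforms \cite{T} and inner--outer factorization, are classical. Dilation invariance was used in \cite{CL} to find the kernel of $E_R$ in odd dimensions.

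\section{Asymptotic formula}

In this section $u$ solves \eqref{isq}.

\subsection{Separation of variables}\label{sep}
Expand $u=\sum_Y r^{-\frac{d-1}2}w(t,r)Y$ in an orthonormal basis of spherical harmonics. Each $w$ solves
\[
w_{tt}+A^*Aw=0,\qquad A=\partial_r-\frac{\nu+1/2}r,
\]
and the energy is $\sum_Y(\|Aw\|_2^2+\|w_t\|_2^2)$, with norms in $L^2(0,\infty)$. (This factorization is also used in \cite{LMZ}.) Put $p=Aw(0)$, $q=w_t(0)$, $y=\log r$, $y_0=\log R\in[-\infty,\infty)$, and
\[
\fy_f(y)=e^{y/2}p(e^y),\qquad \fy_g(y)=e^{y/2}q(e^y).
\]
We call these functions the \emph{components} of $v$. We give $\fy_f$ the \emph{index} $\mu=\nu+1$ and $\fy_g$ the index $\mu=\nu$. The map from $v$ to its components is unitary from $\HH$ onto a direct sum of copies of $L^2(\R)$. It turns $U_{e^\eta}$ into the shift $\tau_\eta\fy=\fy(\cdot+\eta)$.

If $w(0,r)=r^{1/2}F(\log r)$, then $\fy_f=F'-\nu F$. Hence $\nu\|w/r\|_2\le\|Aw\|_2$, and for $\nu>0$
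\begin{equation}\label{F}
F=-\int_0^\infty e^{-\nu\eta}\,\tau_\eta\fy_f\,d\eta .
\end{equation}
The case $\nu=0$ occurs only for $d=2$, $a=0$, $\ell=0$. Let
\[
Z_\mu=\{\mu-1-2k: k=0,1,2,\dots\}\cap(0,\infty).
\]
By \eqref{P} and \eqref{F}, for $R>0$ we have $v\in P(R)$ if and only if each component agrees on $y>y_0$ with an element of $\operatorname{span}\{e^{-by}:b\in Z_\mu\}$.

The components of $\pi_R^\perp v$ vanish for $y<y_0$, and its $f$-components are orthogonal to $e^{-\nu y}1_{y>y_0}$ when $\nu>0$. By \eqref{F}, $\pi_R^\perp v$ therefore vanishes in $|x|<R$ (modulo constants if $\nu=0$). For $a=0$ it is thus orthogonal to $P(R)$ in $(\dot H^1\times L^2)(|x|>R)$ as well. So its norm is the exterior distance used in \cite{KLLS}.

\subsection{The radiation field}
Let $\JJ_\mu(z)=\sqrt z\,J_\mu(z)$ and $\vartheta_\mu=(2\mu+1)\frac\pi4$. Define
\[
H_\mu q(\rho)=\int_0^\infty\JJ_\mu(r\rho)q(r)\,dr,\qquad
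C_\mu\beta(s)=\sqrt{\tfrac2\pi}\int_0^\infty\cos(s\rho-\vartheta_\mu)\beta(\rho)\,d\rho,\qquad M_\mu=C_\mu H_\mu .
\]
The Hankel transform $H_\mu$ is a unitary involution of $L^2(0,\infty)$, and $C_\mu$ is bounded. The next lemma is the usual radiation field formula; compare \cite{CL,LSW}.

\begin{lem}\label{rad}
$E_R^\pm(v)=\frac12\sum_Y\|M_\nu q\mp M_{\nu+1}p\|_{L^2(R,\infty)}^2$.
\end{lem}

\begin{proof}
By energy conservation and Hardy's inequality, the quadratic forms involved are bounded uniformly in $t$. So we may assume that there is one harmonic and that $\alpha=H_{\nu+1}p$ and $\beta=H_\nu q$ lie in $C_0^\infty(0,\infty)$. Since $A[\JJ_\nu(r\rho)]=-\rho\JJ_{\nu+1}(r\rho)$,
\[
w_t=\int_0^\infty(\alpha\sin t\rho+\beta\cos t\rho)\JJ_\nu(r\rho)\,d\rho,\qquad
Aw=\int_0^\infty(\alpha\cos t\rho-\beta\sin t\rho)\JJ_{\nu+1}(r\rho)\,d\rho .
\]
We have $|\JJ_\mu(z)-\sqrt{2/\pi}\cos(z-\vartheta_\mu)|\le C(1+z)^{-1}$. The contribution of this error is $O((1+r)^{-1})$, and it tends to $0$ for each $r$ as $t\to\infty$ by the Riemann--Lebesgue lemma. Hence it tends to $0$ in $L^2(dr)$. The main terms are sums of Schwartz functions of $r+t$ and of $r-t$, and the former tend to $0$ in $L^2(0,\infty)$. With $G=C_\nu\beta-C_{\nu+1}\alpha$ we obtain
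\[
w_t-\tfrac12G(r-t)\to0,\qquad Aw+\tfrac12G(r-t)\to0\qquad\text{in }L^2(0,\infty).
\]
If $\nu>0$, then $|w|\le C\min(r^{\nu+1/2},1)$ and $w\to0$ pointwise, so $\|w/r\|_2\to0$. The density $r^{d-1}\int_{S^{d-1}}|\nabla_{t,x}u|^2$ differs from $|w_t|^2+|Aw|^2$ only by terms containing $w/r$, and these are absent if $\nu=0$. This gives $E_R^+$. Time reversal replaces $q$ by $-q$.
\end{proof}

Let $D=-\partial_y$. For a function $\Theta$ bounded on the imaginary axis, $\Theta(D)$ multiplies $\tilde\fy(i\lambda)=\int e^{i\lambda y}\fy(y)\,dy$ by $\Theta(i\lambda)$. For example,
\[
\tau_\eta=e^{-\eta D},\qquad (D+b)^{-1}=\int_0^\infty e^{-b\eta}\tau_\eta\,d\eta\quad(b>0).
\]

\begin{lem}\label{mellin}
Under the substitution $q\mapsto e^{y/2}q(e^y)$, the operator $M_\mu$ becomes $m_\mu(D)$, where
\begin{equation}\label{m}
m_\mu(\zeta)=\frac{\Gamma(\frac\zeta2+\frac14)\,\Gamma(\frac\zeta2+\frac34)}{\Gamma(\frac{\zeta+1-\mu}2)\,\Gamma(\frac{\zeta+1+\mu}2)},\qquad
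|m_\mu(i\lambda)|^2=1+\frac{\cos\pi\mu}{\cosh\pi\lambda}.
\end{equation}
\end{lem}

\begin{proof}
$M_\mu$ is bounded and commutes with dilations, so it becomes a multiplier. We test it on $q=r^{\mu+1/2}e^{-r^2/2}$, for which $H_\mu q=q$. The Mellin transform of $q$ is
\[
q^*(z)=\int_0^\infty r^{z-1}q\,dr=2^{(z+\mu-3/2)/2}\,\Gamma\big(\tfrac{z+\mu+1/2}2\big)\ne0 .
\]
The Mellin formulas for the cosine and sine transforms \cite{T} give
\[
(C_\mu q)^*(z)=\sqrt{2/\pi}\;\Gamma(z)\cos(\tfrac{\pi z}2-\vartheta_\mu)\,q^*(1-z),\qquad 0<\Re z<1 .
\]
With $z=\frac12+\zeta$, the multiplier is therefore
\[
\sqrt{\tfrac2\pi}\;\Gamma(\tfrac12+\zeta)\,\cos\tfrac{\pi(\zeta-\mu)}2\cdot 2^{-\zeta}\,\frac{\Gamma(\frac{1+\mu-\zeta}2)}{\Gamma(\frac{1+\mu+\zeta}2)} .
\]
The reflection and duplication formulas turn this into $m_\mu$. For $\zeta=i\lambda$ the factor after the dot has modulus one, while $|\Gamma(\frac12+i\lambda)|^2=\pi/\cosh\pi\lambda$ and $|\cos\frac{\pi(i\lambda-\mu)}2|^2=\frac12(\cosh\pi\lambda+\cos\pi\mu)$.
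\end{proof}

\subsection{Expression for the projection}
Write $\|\cdot\|_{y_0}$ for the norm of $L^2(y_0,\infty)$, and $H^\infty$ for the bounded analytic functions on $\Re\zeta>0$. If $\Theta\in H^\infty$, then by the Paley--Wiener theorem $\Theta(D)$ preserves the functions supported in $y\le y_0$. Thus $\Theta(D)\fy$ on $y>y_0$ depends only on $\fy$ on $y>y_0$. We obtain operators on $L^2(y_0,\infty)$ which multiply as their symbols do, and
\begin{equation}\label{calc}
\|\Theta(D)\fy\|_{y_0}\le\sup_{\lambda\in\R}|\Theta(i\lambda)|\;\|\fy\|_{y_0}.
\end{equation}

The function $m_\mu$ is analytic for $\Re\zeta>-\frac12$. By Stirling's formula it tends to $1$ as $\zeta\to\infty$ in $\Re\zeta\ge0$. Since $m_\mu/m_{\mu-2}=(\zeta-\mu+1)/(\zeta+\mu-1)$, we have
\[
m_\mu=B_\mu\,o_\mu,\qquad B_\mu(\zeta)=\prod_{b\in Z_\mu}\frac{\zeta-b}{\zeta+b},\qquad o_\mu=m_{\mu_0},\quad \mu_0=\mu-2|Z_\mu|\in(-1,1].
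\]
Call an index, or a component with that index, \emph{resonant} if $\mu$ is an odd integer, that is, if $\mu_0=1$. By \eqref{m}, $o_\mu$ has no zeros in $\Re\zeta\ge0$, except for a simple zero at $0$ when $\mu$ is resonant. Therefore
\begin{equation}\label{inv}
o_\mu\ \ (\mu\text{ not resonant})\quad\text{and}\quad o_\mu\cdot\frac{1+\zeta}{\zeta}\ \ (\mu\text{ resonant})\quad\text{are invertible in }H^\infty .
\end{equation}

\begin{lem}\label{core}
$B_\mu(D)$ maps $L^2(y_0,\infty)$ onto itself. With $\psi=B_\mu(D)\fy$, and summing over all components $\fy$ of $v$,
\begin{equation}\label{exact}
\|\pi_R^\perp v\|^2=\sum\|\psi\|_{y_0}^2,\qquad E_R(v)=\sum\|o_\mu(D)\psi\|_{y_0}^2 .
\end{equation}
\end{lem}

\begin{proof}
The second identity follows from Lemmas~\ref{rad} and~\ref{mellin} and the parallelogram law. As $B_\mu(D)$ is unitary on $L^2(\R)$, the rest is clear for $R=0$.

Let $R>0$. The unitary operator $B_\mu(D)^*$ preserves the functions supported in $y\ge y_0$. Hence the operator induced by $B_\mu(D)$ on $L^2(y_0,\infty)$ is the adjoint of an isometry. It is therefore onto, and $\|B_\mu(D)\fy\|_{y_0}$ is the distance from $\fy$ to its kernel.

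The factor $1-2b(D+b)^{-1}$ annihilates $\fy$ exactly when $\chi=(D+b)^{-1}\fy$ solves $\chi'=-b\chi$. So its kernel is spanned by $e^{-by}$. The factors commute, so the kernel of $B_\mu(D)$ contains all $e^{-by}$ with $b\in Z_\mu$, and it has dimension at most $|Z_\mu|$. It is thus their span, and the description of $P(R)$ in Section~\ref{sep} finishes the proof.
\end{proof}

\section{Real dimensions and inverse-square potentials}

We prove Theorem~\ref{real}. On the imaginary axis $|o_\mu|^2=1+\cos\pi\mu/\cosh\pi\lambda$. Apply \eqref{calc} to $o_\mu$ and, if $\mu$ is not resonant, to $1/o_\mu$. This gives
\begin{equation}\label{mode}
\min(1,1+\cos\pi\mu)\,\|\psi\|_{y_0}^2\le\|o_\mu(D)\psi\|_{y_0}^2\le\max(1,1+\cos\pi\mu)\,\|\psi\|_{y_0}^2 .
\end{equation}
For resonant $\mu$ the lower bound is trivial. Summation in \eqref{exact} yields the stated inequalities.

For optimality, take $\psi=\tau_{-n}\psi_0$ and let $n\to\infty$. The ratio $\|o_\mu(D)\psi\|_{y_0}^2/\|\psi\|_{y_0}^2$ tends to the same ratio for $\psi_0$ on the whole line. If $\tilde\psi_0$ is concentrated near $\lambda=0$, that ratio is close to $1+\cos\pi\mu$. Each harmonic has the two indices $\nu$ and $\nu+1$, so both values $1\pm\cos\pi\nu$ are approached.

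It remains to see that $o_\mu(D)$ is injective on $L^2(y_0,\infty)$. By \eqref{inv} we need only consider $D(1+D)^{-1}\psi=0$. Then $(1+D)^{-1}\psi$ is constant and square integrable, so $\psi=0$. \qed

\section{Even dimensions}

We prove Theorem~\ref{even}. Now $a=0$ and $\nu=\ell+\frac d2-1$ is an integer. Since $Y(-\theta)=(-1)^\ell Y(\theta)$, the map $\Sigma$ multiplies a component of index $\mu$ by $\eps=\cos\pi\mu\in\{1,-1\}$. Put $\omega(\eta)=(2\pi\cosh\frac\eta2)^{-1}$. Shifts commute with $B_\mu(D)$, so Lemma~\ref{core} and the substitution $\sigma=e^\eta$ give
\[
Q_R(v)=\sum Q(\psi),\qquad Q(\psi)=\int_0^\infty\|\psi+\eps\tau_\eta\psi\|_{y_0}^2\,\omega(\eta)\,d\eta .
\]
Write $o=o_\mu$. We must show that $Q(\psi)\le\|o(D)\psi\|_{y_0}^2\le2Q(\psi)$. We use the formula
\begin{equation}\label{sech}
\int_\R\frac{e^{z\eta}}{\cosh\eta}\,d\eta=\frac{\pi}{\cos(\pi z/2)},\qquad|\Re z|<1 .
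\end{equation}
It gives $\int_0^\infty\omega(\eta)\cos\lambda\eta\,d\eta=(2\cosh\pi\lambda)^{-1}$. Hence $\int_0^\infty\omega=\frac12$, and
\begin{equation}\label{avg}
\int_0^\infty|1+\eps e^{-i\lambda\eta}|^2\,\omega(\eta)\,d\eta=|o(i\lambda)|^2 .
\end{equation}
For $R=0$, \eqref{avg} and Plancherel's theorem prove $E_0=Q_0$.

\subsection{The lower bound}
The function $\Theta_\eta=(1+\eps e^{-\eta\zeta})/o$ is in $H^\infty$ by \eqref{inv}, because its numerator vanishes at $0$ in the resonant case $\eps=-1$. Let $\chi=1_{y>y_0}\,o(D)\psi$. Then $\psi+\eps\tau_\eta\psi=\Theta_\eta(D)\chi$ on $y>y_0$. By Plancherel's theorem and \eqref{avg},
\[
Q(\psi)\le\int_0^\infty\|\Theta_\eta(D)\chi\|_{L^2(\R)}^2\,\omega(\eta)\,d\eta=\|\chi\|_{L^2(\R)}^2=\|o(D)\psi\|_{y_0}^2 .
\]

\subsection{The upper bound}
Let
\[
\Phi(\zeta)=\int_0^\infty(1+\eps e^{-\eta\zeta})\,\omega(\eta)\,d\eta .
\]
By the Cauchy--Schwarz inequality, $\|\Phi(D)\psi\|_{y_0}^2\le\frac12Q(\psi)$. The function $\Phi$ is analytic for $\Re\zeta>-\frac12$ and tends to $\frac12$ at infinity in $\Re\zeta\ge0$. In that closed half-plane $\Re\Phi>0$, except at $\zeta=0$ when $\eps=-1$, and there $\Phi'(0)>0$. So $o/\Phi\in H^\infty$. By \eqref{calc}, it suffices to prove that
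\begin{equation}\label{key}
|o(i\lambda)|^2\le4|\Phi(i\lambda)|^2 .
\end{equation}

Let $s=1/\cosh\pi\lambda$, so that $|o|^2=1+\eps s=2\Re\Phi$. If $\eps=1$, then \eqref{key} follows from $1+s\le(1+s)^2$. If $\eps=-1$, then \eqref{key} reads $s(1-s)\le4(\Im\Phi)^2$, and by symmetry we may take $\lambda>0$. The imaginary part of \eqref{sech} with $z=\frac12+i\lambda$ gives
\[
\sqrt{s(1-s)}=\frac{\sqrt2\,\sinh(\pi\lambda/2)}{\cosh\pi\lambda}=\frac2\pi\int_0^\infty\frac{\sinh(\eta/2)}{\cosh\eta}\sin\lambda\eta\,d\eta .
\]
On the other hand, $2\Im\Phi(i\lambda)=\frac1\pi\int_0^\infty\frac{\sin\lambda\eta}{\cosh(\eta/2)}\,d\eta$. Therefore
\[
2\Im\Phi(i\lambda)-\sqrt{s(1-s)}=\frac1\pi\int_0^\infty\frac{e^{-\eta}\,\sin\lambda\eta}{\cosh(\eta/2)\cosh\eta}\,d\eta\ge0,
\]
since the sine transform of a positive, decreasing, integrable function is non-negative. This proves \eqref{key}.

\subsection{Optimality}
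Let $R>0$. By Lemma~\ref{core}, we may prescribe $\psi$ freely in a single radial component.

For $\psi=\tau_{-n}\psi_0$ with $\psi_0\neq0$, both $Q(\psi)$ and $\|o(D)\psi\|_{y_0}^2$ tend to their common positive value for $R=0$. So the constant $1$ is optimal.

For $\psi_n=\sqrt n\,1_{(y_0,y_0+1/n)}$ we have $\tau_\eta\psi_n=0$ on $y>y_0$ once $\eta>1/n$. Hence $Q(\psi_n)\to\frac12$. Also $\|(o(D)-1)\psi_n\|_{L^2(\R)}\to0$, because $o(i\lambda)\to1$ as $|\lambda|\to\infty$. Thus $\|o(D)\psi_n\|_{y_0}^2\to1$, and the constant $2$ is optimal. \qed

\section{Short-range potentials}

From now on $a=0$ and $d\ge3$, so $\nu\ge\frac12$. If $d$ is even, exactly one of the two components of each harmonic is resonant. If $d$ is odd, none is.

\subsection{The space $X$}
For a non-resonant component set $h=\fy$, $c=0$ and $\tilde m_\mu=m_\mu$. For a resonant one set
\[
h=\fy-(1+D)^{-1}\fy,\qquad c=\big((1+D)^{-1}\fy\big)(0),\qquad\tilde m_\mu=m_\mu\cdot\frac{1+\zeta}\zeta .
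\]
Then $m_\mu(D)\fy=\tilde m_\mu(D)h$, and by \eqref{m} $|\tilde m_\mu(i\lambda)|\simeq1$ with absolute constants. A resonant component is recovered by
\begin{equation}\label{hc}
\fy(y)=h(y)+c-\int_0^yh .
\end{equation}
Conversely, any $h\in L^2(\R)$ and $c\in\mathbb C$ define a function $\fy$ by \eqref{hc}. The formulas for $h$ and $c$ remain valid for it, with $(1+D)^{-1}=\int_0^\infty e^{-\eta}\tau_\eta\,d\eta$.

\begin{lem}\label{X}
$X$ consists of all families of such components with $\sum(\|h\|_2^2+|c|^2)<\infty$, and this sum is comparable to $\|v\|_X^2$. Through \eqref{F}, its elements are pairs of functions on $\R^d\setminus\{0\}$, and
\begin{equation}\label{growth}
\|v\|_{(j)}\lesssim\la j\ra^{1/2}\|v\|_X .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{hc}, $\|\fy\|_{L^2(j,j+1)}\lesssim\la j\ra^{1/2}(\|h\|_2+|c|)$. By \eqref{F} the same bound holds for $\nu F$, uniformly in $\nu\ge\frac12$, and hence for $F'=\fy_f+\nu F$. Since
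\[
\|v\|_{(j)}^2\simeq\sum_Y\int_j^{j+1}\big(|F'|^2+\nu^2|F|^2+|\fy_g|^2\big)\,dy,
\]
we obtain $\|v\|_{(j)}^2\lesssim\la j\ra\sum(\|h\|_2^2+|c|^2)$. Conversely $|c|\le\|\fy\|_{L^2(0,1)}+2\|h\|_2$, and $E_0(v)\simeq\sum\|h\|_2^2$ on $\HH$. So the two norms are equivalent on $\HH$.

Finally, for fixed $c$, the compactly supported $h$ with $\int_0^\infty h=c=-\int_{-\infty}^0h$ are dense in $L^2(\R)$. For these, \eqref{hc} has compact support. Hence $\HH$ is dense in the space described.
\end{proof}

Define $Tv=(G^+v,G^-v)$, where $G^\pm v$ is the family
\[
\tfrac1{\sqrt2}\big(\tilde m_\nu(D)h_g\mp\tilde m_{\nu+1}(D)h_f\big)
\]
indexed by $Y$. Then $T$ is bounded from $X$ \emph{onto} $(\bigoplus_YL^2(\R))^2$. By Lemma~\ref{rad}, $E_R^\pm(v)=\|G^\pm v\|_{y_0}^2$ for $v\in\HH$.

\subsection{Proof of \eqref{potest}}
Let $\Omega=\{|x|>|t|\}$ and $\Omega_k=\Omega\cap\{e^k<|x|<e^{k+1}\}$. Take a smooth partition of unity $\chi_j=\chi(\log|x|-j)$ with $\chi$ supported in $(-1,1)$. For $v\in X$ let $u_j=S(t)(\chi_jv)$. The sum $u^0=\sum_ju_j$ is locally finite in $\Omega$, and it is the free wave there with data $v$.

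The function $u_j$ vanishes for $|x|>|t|+e^{j+1}$. Poincar\'e's inequality along rays and \eqref{growth} therefore give
\[
\|u_j(t)\|_{L^2(|x|>|t|)}\lesssim e^j\|\chi_jv\|_\HH\lesssim e^j\la j\ra^{1/2}\|v\|_X .
\]
Moreover $u_j=0$ on $\Omega_k$ if $j\ge k+3$. Consequently
\[
\sum_{k}\sum_{j\le k+2}\big\|v\mapsto1_{\Omega_k}Vu_j\big\|_{X\to L^1_tL^2_x}\lesssim\sum_ke^{2k}\la e^k\ra^{-2-\delta}\la k\ra^{1/2}<\infty .
\]
Each of these maps is compact by Rellich's theorem. So $v\mapsto1_\Omega Vu^0$ is compact from $X$ to $L^1_tL^2_x$.

Now solve
\[
\Box u^1=H:=-1_\Omega V(u^0+u^1)
\]
with zero data. By Hardy's inequality, $\|1_\Omega Vu^1(t)\|_2\lesssim\la t\ra^{-1-\delta}\|\nabla u^1(t)\|_2$. The energy inequality and Gronwall's lemma give $\|H\|_{L^1L^2}\lesssim\|1_\Omega Vu^0\|_{L^1L^2}$. Thus, as $t\to\pm\infty$, $u^1$ approaches in energy norm the free wave with data $v_\pm=\int_0^{\pm\infty}S(-t)(0,H(t))\,dt$. Put
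\[
Kv=(G^+v_+,G^-v_-),\qquad T_V=T+K .
\]
Then $K$ is compact, and $\|K\|\to0$ as $\sup\la x\ra^{2+\delta}|V|\to0$.

By finite speed of propagation, $u^0+u^1$ is the solution of \eqref{V} in $\Omega$. Hence
\[
E_R^V(v)=\|T_Vv\|_{y_0}^2\qquad(v\in\HH),
\]
and by density $N_R$ is the kernel of $1_{y>y_0}T_V$. This operator is a compact perturbation of a surjection. Composing it with a right inverse of that surjection gives the identity plus a compact operator. So its range contains a closed subspace of finite codimension, and is therefore closed. The open mapping theorem now gives \eqref{potest}.

\subsection{Non-radiative data for $R>0$}
Let $V$ be radial and continuous. Then $T_V$ respects harmonics and parity in $t$, so $N_R$ is the closed sum of the kernels in the individual components. Fix a component. Let $\iota=0$ if it is $\fy_f$ and $\iota=1$ if it is $\fy_g$, so that $\mu=\nu+1-\iota$. Here $G^-=\pm G^+$, and we may write $T_V\fy=\tilde m_\mu(D)h+K\fy\in L^2(\R)$.

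By \eqref{F} and finite speed of propagation, $T_V\fy$ on $y>y_0$ depends only on $\fy$ on $y>y_0$ and on $V$ in $|x|>R$. We refer to this as \emph{locality}. The solutions below, and the plan of perturbing at large radius and then moving inward, follow \cite{DKM20,CDKM,CH}.

Let $L=-\partial_r^2-\frac{2\nu+1}r\partial_r+V$, so that $(-\Delta+V)(r^\ell\Gamma Y)=r^\ell(L\Gamma)Y$ for $\Gamma=\Gamma(r)$. Let $n$ be the number of integers $k\ge0$ with $2k\le\mu-1$, and let $\gamma=\min(\delta,1)$. There are real functions $\Gamma_0,\dots,\Gamma_{n-1}$ on $(0,\infty)$ and constants $c_k\neq0$ with
\begin{equation}\label{Gk}
L\Gamma_0=0,\qquad L\Gamma_k=\Gamma_{k-1},\qquad\Gamma_k=c_kr^{2k-2\nu}\big(1+O(r^{-\gamma})\big)\quad(r\to\infty),
\end{equation}
and the asymptotics may be differentiated once.

Indeed, acting on $r^\nu\Gamma$, the operator $r^2L$ becomes $-\partial_y^2+\nu^2+O(e^{-\delta y})$. The function $\Gamma_0$ is the standard decaying solution. For $k\ge1$ choose $c_k$ by $4k(\nu-k)c_k=c_{k-1}$. The remainder then solves an equation with right-hand side $O(e^{(2k-\nu-\gamma)y})$, where $|2k-\nu-\gamma|<\nu$. It is found, with the same bound, by contraction on a half-line $y>y_1$ using the kernel $e^{-\nu|y-y'|}/2\nu$. The differential equation extends it to all $r>0$.

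We say that the component has \emph{profile} $\Gamma$ if its data are $(r^\ell\Gamma Y,0)$ for $\iota=0$, or $(0,r^\ell\Gamma Y)$ for $\iota=1$.

\begin{lem}\label{NR}
Let $R>0$. A component in $X$ belongs to $N_R$ if and only if its profile agrees on $r>R$ with a linear combination of $\Gamma_0,\dots,\Gamma_{n-1}$.
\end{lem}

\begin{proof}
\emph{Step 1: sufficiency.} In $r>R+|t|$, the solution with profile $\Gamma_k$ is
\[
u=r^\ell Y\sum_{i=0}^k\frac{(-1)^i\,t^{2i+\iota}}{(2i+\iota)!}\,\Gamma_{k-i}(r).
\]
If $2k<\mu-1$, its energy in this region is $O(|t|^{4k-2(\mu-1)})$, which tends to $0$.

If $2k=\mu-1$, let $u^*$ be the free wave given by the same formula with $\Gamma_{i}$ replaced by $c_{i}r^{2i-2\nu}$. Its data $v^*$ have $\fy$ constant, so $v^*\in X$ and $Tv^*=0$. Extend the data of $u$ to $r<R$ so that $v-v^*\in\HH$. In $r>R+|t|$ we have $u-u^*=S(t)(v-v^*)+u^1$, so the exterior energy of $u-u^*$ is $\|T(v-v^*)+Kv\|_{y_0}^2=\|T_Vv\|_{y_0}^2$. By \eqref{Gk}, the energy of $u-u^*$ in that region is $O(|t|^{-2\gamma})$. Hence $v\in N_R$.

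\emph{Step 2: necessity for large $R$.} Rescale to $R=1$. By locality, $V$ may be replaced by $R^2V(Rx)1_{|x|>1}$, so that $\|K\|\to0$ as $R\to\infty$. Restrictions of components to $y>0$ are parametrized by $h\in L^2(0,\infty)$ and, in the resonant case, by $c$. By Lemma~\ref{core} and \eqref{inv}, $T$ maps this space onto $L^2(0,\infty)$. Its kernel has dimension $|Z_\mu|$, plus one in the resonant case; this number is $n$. Both properties persist under small perturbations. So for large $R$, the $n$ independent elements from Step 1 span the kernel.

\emph{Step 3: necessity for all $R$.} Let $T_V\fy=0$ on $y>y_0$. By Steps 1 and 2, after subtracting a combination of the $\Gamma_k$ we may assume that $\fy$ vanishes for large $y$. Suppose that the right end $y_*$ of its support exceeds $y_0$. Let $I=(y_*-\eps,y_*)$ with $\eps$ small, and $\fy_\eps=1_I\fy\neq0$. By locality, $T_V\fy_\eps=0$ on $I$, that is,
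\[
\fy_\eps=-1_I\big(m_\mu(D)-1+K\big)\fy_\eps .
\]
Since $m_\mu(i\lambda)\to1$, the operator $m_\mu(D)-1+K$ is compact on $L^2(y_*-1,y_*)$. So its norm on $L^2(I)$ tends to $0$ with $\eps$. This forces $\fy_\eps=0$, a contradiction.
\end{proof}

\subsection{Non-radiative data for $R=0$}
By Lemma~\ref{NR}, the non-zero elements of $N_0$ in our component are those elements of $X$ whose profile on $(0,\infty)$ is
\[
\Gamma=\sum_{i\le k}\beta_i\Gamma_i,\qquad\beta_k\ne0,\quad2k\le\mu-1 .
\]
The function $r^{\nu+\iota}\Gamma$ equals $F$ if $\iota=0$ and $\fy_g$ if $\iota=1$. By \eqref{growth}, its norm in $L^2(j,j+1)$ is $O(\la j\ra^{1/2})$.

The functions $r^{\nu+\iota+2i}L^i\Gamma$, $0\le i\le k$, and their $y$-derivatives solve a linear first-order system whose coefficients converge as $y\to-\infty$. A solution of the limiting system whose first entry vanishes on an interval is trivial. By compactness, for $j\ll0$ all entries are bounded on $[j,j+1]$ by a fixed multiple of the $L^2(j,j+1)$ norm of the first. Thus $L^i\Gamma=O(r^{-\nu-\iota-2i}|\log r|^{1/2})$, and in particular
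\begin{equation}\label{small}
L^i\Gamma=o(r^{-2\nu})\quad\text{as }r\to0,\qquad\text{if }2i<\mu-1 .
\end{equation}

Call a function \emph{regular} if it and its derivative are bounded near $r=0$. The equation $L\Psi=0$ has one regular solution and one of size $r^{-2\nu}$ there. With a bounded right-hand side, the inhomogeneous equation has a regular solution. So any solution which is $o(r^{-2\nu})$ is regular. Note that $Y$ carries a zero mode exactly when $\Gamma_0$ is regular.

If $2k<\mu-1$, then \eqref{small} shows that $L^k\Gamma=\beta_k\Gamma_0$ is regular.

Next suppose that $\Gamma_0$ is regular and $k\ge1$. Then $\Psi=L^{k-1}\Gamma=\beta_k\Gamma_1+\beta_{k-1}\Gamma_0$ solves $L\Psi=\beta_k\Gamma_0$, and it is regular by \eqref{small}. Green's formula gives
\[
\beta_k\int_0^\infty\Gamma_0^2\,r^{2\nu+1}\,dr=\int_0^\infty(\Gamma_0L\Psi-\Psi L\Gamma_0)\,r^{2\nu+1}\,dr=0 .
\]
Here the boundary term at infinity is $O(r^{2-2\nu})$, and $\nu\ge2k\ge2$. This is a contradiction.

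Hence, if $\Gamma_0$ is regular, the kernel in this component is spanned by $\Gamma_0$. The only exception is $n=0$, that is $d=3$, $\ell=0$, $\iota=1$, where the kernel is trivial.

If $\Gamma_0$ is not regular, every non-zero element of the kernel has $2k=\mu-1$. The kernel is then trivial in a non-resonant component. In a resonant one it has dimension at most one, and its non-zero elements have infinite energy. There $T$ is onto with the constants as its kernel, so $T_V$ has Fredholm index $1$ and the dimension is exactly one. Theorem~\ref{pot} is proved. \qed

\subsection{Proof of Corollary~\ref{W}}
The function $\Lambda W$ is a radial zero mode. By Theorem~\ref{pot}, the radial part of $N_0$ is spanned by $(\Lambda W,0)$ and $(0,\Lambda W)$. So \eqref{potest} gives the first claim, and \eqref{growth} gives \eqref{sqrtlog}.

For optimality, let $v_N$ have only its resonant radial component non-zero, equal to
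\[
\fy(y)=N^{-1/2}\big(N-|y-N|\big)_+ .
\]
Then $\|h\|_2\le\|\fy'\|_2\lesssim1$ and $|c|\lesssim1$. Hence $E_0^V(v_N)\lesssim\|v_N\|_X^2\lesssim1$, while $\|v_N\|_{(N)}\gtrsim N^{1/2}$. Suppose that \eqref{sqrtlog} held with an exponent $\theta<\frac12$. Its case $j=0$ would bound $\alpha$ and $\beta$ uniformly in $N$. Its case $j=N$ would then give $N^{1/2}\lesssim1+N^\theta$, which is false. \qed

\begin{thebibliography}{99}

\bibitem{CDKM} C.~Collot, T.~Duyckaerts, C.~Kenig, F.~Merle, \emph{On channels of energy for the radial linearised energy critical wave equation in the degenerate case}, arXiv:2211.16075.

\bibitem{CH} A.~A.~Contreras Hip, \emph{Channels of energy for the linearized energy critical wave equation in even dimensions $N\ge8$}, arXiv:2504.09127.

\bibitem{CKS} R.~C\^ote, C.~Kenig, W.~Schlag, \emph{Energy partition for the linear radial wave equation}, arXiv:1209.3678.

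\bibitem{CL} R.~C\^ote, C.~Laurent, \emph{Concentration close to the cone for linear waves}, arXiv:2109.08434.

\bibitem{DKMM} T.~Duyckaerts, C.~Kenig, Y.~Martel, F.~Merle, \emph{Soliton resolution for critical co-rotational wave maps and radial cubic wave equation}, arXiv:2103.01293.

\bibitem{DKM11} T.~Duyckaerts, C.~Kenig, F.~Merle, \emph{Universality of blow-up profile for small radial type II blow-up solutions of the energy-critical wave equation}, J. Eur. Math. Soc. 13 (2011).

\bibitem{DKM12} T.~Duyckaerts, C.~Kenig, F.~Merle, \emph{Universality of the blow-up profile for small type II blow-up solutions of the energy-critical wave equation: the nonradial case}, J. Eur. Math. Soc. 14 (2012).

\bibitem{DKM20} T.~Duyckaerts, C.~Kenig, F.~Merle, \emph{Exterior energy bounds for the critical wave equation close to the ground state}, arXiv:1912.07658.

\bibitem{KLLS} C.~Kenig, A.~Lawrie, B.~Liu, W.~Schlag, \emph{Channels of energy for the linear radial wave equation}, arXiv:1409.3643.

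\bibitem{KLS} C.~Kenig, A.~Lawrie, W.~Schlag, \emph{Relaxation of wave maps exterior to a ball to harmonic maps for all data}, arXiv:1301.0817.

\bibitem{LSWW} L.~Li, R.~Shen, C.~Wang, L.~Wei, \emph{Asymptotic behaviour of non-radiative solution to the wave equations}, preprint, 2022.

\bibitem{LSW} L.~Li, R.~Shen, L.~Wei, \emph{Explicit formula of radiation fields of free waves with applications on channel of energy}, arXiv:2106.13396.

\bibitem{LMZ} X.~Li, C.~Miao, L.~Zhao, \emph{Soliton resolution for the energy critical wave equation with inverse-square potential in the radial case}, arXiv:2201.12957.

\bibitem{T} E.~C.~Titchmarsh, \emph{Introduction to the Theory of Fourier Integrals}, 2nd ed., Oxford University Press, 1948.

\end{thebibliography}

\end{document}
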